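\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Stability of robust relative homoclinic trajectories\\ is not determined by eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\medskip\noindent\textsc{Proof}\quad}{\hspace*{\fill}$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\RHT}{\textsc{rht}}

\begin{document}
\maketitle

\begin{abstract}
We consider robust relative homoclinic trajectories (RHTs) that form a single loop in the orbit space and fill the unstable manifold of their equilibrium. The known criteria for asymptotic stability of such cycles are conditions on eigenvalues. We show that for compact Lie groups there can be no general criterion of this kind, even generically: there are open sets of stable and of unstable equivariant vector fields with the same eigenvalues. For a suitable representation, no semialgebraic condition on the eigenvalues and finitely many Taylor coefficients of the transition map decides stability generically. The stable cycles attract open sets of trajectories whose return times grow linearly, not geometrically. In contrast, for every finite group we obtain a generic eigenvalue criterion when the eigenvalues are real.
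\end{abstract}

\section{Introduction}

A homoclinic cycle of a symmetric vector field can survive every small perturbation that keeps the symmetry, and if it also attracts then it is seen as persistent intermittency. Ashwin and Montaldi \cite{AM} gave conditions on a group action for such cycles to exist, and there are now classifications in low dimensions \cite{Sot,Pod13,PC}. The existence conditions leave open whether the cycle attracts, which is the subject of this paper.

To be specific, let a compact Lie group $G$ act orthogonally on a finite-dimensional space $V$, and let $v$ be a smooth equivariant vector field. As in \cite{AM}, a trajectory $\gamma$ from an equilibrium $x$ to $g\cdot x$ is a \emph{relative homoclinic trajectory} (\RHT) with \emph{twist} $g$. Let $H$ and $K$ be the isotropy subgroups of $x$ and $\gamma$. We call $\gamma$ \emph{elementary} if
\begin{description}
\item[E1:] $G\cdot x$ is finite, and $x$ is hyperbolic with real eigenvalues;
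\item[E2:] $W^u(x)=\{x\}\cup H\cdot\gamma$;
\item[E3:] $g\cdot x$ is a sink for the flow in $\Fix(K)$.
\end{description}
By E3 the connection is robust. By E2 the cycle $X=G\cdot(\{x\}\cup\gamma)$ contains its unstable manifolds, and its image in $V/G$ is one loop made of one equilibrium and one trajectory. This is the simplest setting in which a robust cycle can be an attractor, and we ask two questions about it.
\begin{itemize}
\item Do the symmetry and the eigenvalues at $x$ decide, generically, whether $X$ is asymptotically stable?
\item If not, is stability decided by an algebraic condition involving finitely many further Taylor coefficients?
\end{itemize}

Krupa and Melbourne \cite{KM95} began the systematic study of stability for compact Lie groups. They found a sufficient condition which, under hypotheses on isotypic decompositions, is generically necessary. Transition matrices \cite{FS,Hof} have given necessary and sufficient conditions for further classes of cycles \cite{KM04,PD,Pod12,Pod13,GC}. All these conditions are on eigenvalues; the values of the coefficients of the global maps matter only at resonance. For networks with continua of inequivalent connections the route taken by a trajectory can matter \cite{KLPRS}, but the methods for a single cycle are usually regarded as adequate in principle (see the introduction to \cite{KPR}).

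We show that the answer to both questions is no. After setting up the return map in Section~\ref{sec:geom}, we construct in Section~\ref{sec:constr} a family of elementary \RHT s for groups whose identity component is a 2-torus. Theorem~\ref{thm:crit} relates their stability to a Lyapunov exponent of a map of angles, which may be chaotic and is unrelated to the eigenvalues. As a consequence (Corollary~\ref{cor:main}), two vector fields may coincide near the equilibria and share the same cycle, which is robustly asymptotically stable for one and robustly unstable for the other. Section~\ref{sec:alg} answers the second question (Theorem~\ref{thm:alg} and Corollary~\ref{cor:alg}). Thus algebraic unsolvability, which Arnold \cite{Arn} found for highly degenerate equilibria, occurs for homoclinic cycles of codimension zero.

Section~\ref{sec:finite} shows that continuous symmetry is essential: for elementary \RHT s of any finite group the answer to the first question is yes (Theorem~\ref{thm:finite}). Section~\ref{sec:disc} lists some open problems. We first compare the usual mechanism of attraction with the new one.

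\subsection{The usual return map}

For the cycle of Guckenheimer and Holmes \cite{GH}, the distance $r$ from the stable manifold evolves to leading order by $r'=Cr^{\alpha}$, where $\alpha$ is the ratio of the contracting to the expanding eigenvalue. The cycle attracts if $\alpha>1$, and the passage times $-\log r$ then grow geometrically. It is unstable if $\alpha<1$. The global coefficient $C$ plays no part in either case.

\subsection{A return map with an angle}

With continuous symmetry a trajectory can leave $x$ in a continuum of equivalent directions, and the angle $\phi$ between two exits is a further variable. Consider the model
\[
r'=r^{\alpha}|\sin\phi|,\qquad \tan\phi'=\mu\sin\phi\cos\phi,\qquad 0<\alpha<1 .
\]
If $\mu>1$ then $\phi$ typically settles at a non-zero value, and $r$ moves away from $0$. If $0<\mu<1$ then $\phi\to0$ exponentially and takes $r$ with it. Here $\mu$ is a global coefficient. We shall find groups that force a structure of this kind on an open set of vector fields. The main analytic difficulty is that such a model fails wherever $\sin\phi$ is smaller than the neglected terms.

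\section{The geometry of the return map}\label{sec:geom}

Let $\gamma$ be elementary, and scale time so that the unstable eigenvalue is $1$. Until Section~\ref{sec:finite} we assume that $H$ is normal in $G$, and write $\tau(h)=g^{-1}hg$.

Suppose that there are $H$-equivariant coordinates $(w,y)\in E^u\times E^s$ near $x$ in which $\dot w=w$, $\dot y=Ay$. They extend along the flow to neighbourhoods of compact pieces of $W^u(x)$ and $W^s(x)$. Put $\Sigma=\{|w|=1\}$ and $\Sigma_0=\Sigma\cap\{y=0\}$, and write points of $\Sigma$ as $(\theta,y)$. Following the flow for a fixed large time $t_0$ and then applying $g^{-1}$ gives the \emph{transition map} $\Psi(\theta,y)=(w',y')$ near $\Sigma_0$. It satisfies $w'=0$ on $\Sigma_0$, and
\begin{equation}\label{eq:equiv}
\Psi\circ h=\tau(h)\circ\Psi\qquad(h\in H).
\end{equation}
The return map to $\Sigma$ is
\begin{equation}\label{eq:return}
(\theta,y)\mapsto(w'/r,\;e^{TA}y'),\qquad r=|w'|,\quad T=-\log r .
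\end{equation}
We call the points of an orbit of this map its \emph{states}, and write $r_n,T_n$ for the values of $r,T$ in the step leading to state $n$. If $r_n=0$ the trajectory converges to $G\cdot x$, and we put all later $r_i=0$. The cycle $X$ is Lyapunov stable if and only if $\sup r_n$ is small for all orbits starting sufficiently near $\Sigma_0$. It is asymptotically stable if in addition $r_n\to0$ for these orbits.

\emph{Unstable} will mean not Lyapunov stable. A property holds \emph{robustly} if it holds for the continuation of $X$ for all equivariant vector fields in a $C^\infty$ neighbourhood. Eigenvalues are \emph{non-resonant} if none is a sum of two or more of them, repetitions allowed.

\begin{lemma}\label{lem:lin}
Suppose $v_0$ has an elementary \RHT\ and is linear near $x$, with non-resonant eigenvalues and absolutely irreducible eigenspaces. Let $j\ge1$ and $\eta>0$. Every equivariant $v$ close enough to $v_0$ has equivariant $C^j$ linearizing coordinates, with the same eigenspaces as $v_0$, in which its transition map is within $\eta$ of that of $v_0$ in the $C^j$ norm on some neighbourhood of $\Sigma_0$.
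\end{lemma}

\begin{proof}
In a Fr\'echet space every sequence converging to $v_0$ has a subsequence of the form $v_{1/n}$, where $v_s$ is a smooth curve \cite[2.8]{KrM}. So it suffices to treat such a curve for small $s$. Sternberg's theorem for families \cite{IY} says that for each $k$ there are local charts $h_s$, jointly $C^k$ in the point and in $s$, that linearize $v_s$.

Normalize $h_s$ to have derivative $I$ at the equilibrium and average it over $H$; it still linearizes $v_s$. The eigenvalues stay real, and an equivariant linear map near $I$ aligns the eigenspaces with those of $v_0$. The resulting transition maps depend continuously on $s$ in the $C^k$ topology.

It remains to see that $d=h_0-\mathrm{id}$ has zero $j$-jet along $W^s(x)\cup W^u(x)$. If $L$ is the linear part of $v_0$ then $d(p)=e^{-tL}d(e^{tL}p)$ as long as the trajectory stays near $x$. By non-resonance the $k$-jet of $d$ at $x$ is zero. Differentiate the identity up to $j$ times at a point of $W^s(x)$ or $W^u(x)$, and let $t\to+\infty$ or $-\infty$ respectively. If $k$ is large enough compared with $j$, the right-hand side tends to zero.
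\end{proof}

\section{Construction of a family of robust {\sc rht}s}\label{sec:constr}

\subsection{The group}

Fix an even integer $D\ge2$ and put $N=4D+1$. Let $E$ be the real vector space with coordinates
\[
(z_0,z_1,\dots,z_N)=(w,\;a_0,b_0,c_0,\;s_1,a_1,b_1,c_1,\;\dots,\;s_{D-1},a_{D-1},b_{D-1},c_{D-1},\;s_D,a_D),
\]
where the $s_p$ are real and the others complex. We write $z=(z_1,\dots,z_N)$ and $s_0=1$. Let
\[
H=O(2)\times O(2)\times\Z_2^{N+1}.
\]
The first $O(2)$ acts in the standard way on $w$ and the $b_p$, and the second on the $a_p$ and $c_p$. Each $\Z_2$ changes the sign of one coordinate.

Let $P,Q$ be real polynomials in two variables, of degree less than $D/2$ in each, and positive on $[0,1]^2$. Evaluating them at $(\sin^2\phi,\sin^2\psi)$, put
\[
\Phi(\phi,\psi)=Q+iP\sin\phi\cos\phi .
\]
This is the value at $(e^{i\phi},e^{i\psi})$ of a unique polynomial on $\C\times\C$ that is real-homogeneous of degree $D$ in each argument. Let $\mathcal P:\C^D\times\C^D\to\C$ be its polarization in each argument. Then $\mathcal P$ is real-multilinear, and $\mathcal P(\bar\xi;\zeta)=\overline{\mathcal P(\xi;\zeta)}$, $\mathcal P(\xi;\bar\zeta)=\mathcal P(\xi;\zeta)$. Define $\Pi:E\to E$ by
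\begin{equation}\label{eq:Pi}
\begin{gathered}
a_p'=s_pw,\qquad b_p'=a_p,\qquad c_p'=b_p,\qquad s_{p+1}'=\operatorname{Im}(a_p\bar c_p),\\
w'=a_D\,s_1\cdots s_D\,\mathcal P(a_0\bar c_0,\dots,a_{D-1}\bar c_{D-1};\;w\bar b_0,\dots,w\bar b_{D-1}).
\end{gathered}
\end{equation}
With $z'_{N+1}=w'$, each $z'_{j+1}$ is linear in $z_j$, homogeneous in each earlier coordinate, and independent of the later ones. Note that $w'$ is linear in every one of $z_1,\dots,z_N$.

By inspection $\Pi\circ h=\tau(h)\circ\Pi$ for a homomorphism $\tau:H\to H$ that is independent of $P,Q$. It interchanges the two copies of $O(2)$, except that a reflection in the second copy also acquires a change of sign of all the $s_p$. On $\Z_2^{N+1}$ it is invertible, by the triangular form just noted. So $\tau$ is an automorphism, and it has finite order because there are only finitely many automorphisms of this shape. Choose $k\ge3$ with $\tau^k=1$, and set
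\[
G=H\rtimes\Z_k(g),\quad g^{-1}hg=\tau(h),\qquad V=\C\oplus\bigoplus_{j\in\Z_k}g^jE .
\]
The second summand is the representation induced from $E$. On $\C$ the group $H$ acts trivially and $g$ rotates by $2\pi/k$. The map $g\Pi:E\to gE$ is $H$-equivariant.

\subsection{The vector fields}

\begin{proposition}\label{prop:field}
Let $0<2\lambda<\beta$. There are smooth $G$-equivariant vector fields $v_{P,Q}$ on $V$ with a common elementary \RHT, of twist $g$ and based at an equilibrium $x$ of isotropy $H$, with the following properties.
\begin{itemize}
\item[(i)] Near $x$ they all equal one linear vector field in coordinates $(w,z,u)$. Its eigenvalue is $1$ on $w$ and $-\lambda_j\in(-2\lambda,-\lambda)$ on $z_j$, and its eigenvalues on $u$ are less than $-\beta$. It satisfies the hypotheses of Lemma~\ref{lem:lin}.
\item[(ii)] The transition map depends affinely on $(P,Q)$. For $u=0$, each of its components $w',z_j'$ is a fixed positive multiple of the corresponding component of $\Pi$.
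\item[(iii)] All the $v_{P,Q}$ have the same $(N-1)$-jet along $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Write points of $V$ as $(\exp(\varrho+2\pi i\xi/k),Z)$, where $Z=\sum g^jZ^j$ with $Z^j\in E$, and let $w^j$ be the first coordinate of $Z^j$. Thus $g$ adds $1$ to $\xi$. Let $x$ be the point $\varrho=\xi=0$, $Z=0$. Put $(w,z)=Z^0$, and let $u$ consist of all other coordinates.

Choose eigenvalues as in (i), one for each real or complex coordinate, linearly independent over the rationals. Let $-\beta_1,-\beta_2$ be those of $\varrho,\xi$, and let $L_0$ be the diagonal map on $Z$ given by the rest. Choose smooth functions as follows.
\begin{itemize}
\item $L(\xi)$ is real diagonal, equals $L_0$ for $|\xi|\le\frac14$, and satisfies $L(\xi+1)=gL(\xi)g^{-1}$.
\item $\alpha(\xi)$ has period $1$, equals $-\beta_2\xi$ for $|\xi|\le\frac1{10}$, and is positive on $[\frac15,1)$.
\item $\chi_1\ge0$ is supported in $(-\frac14,\frac14)$ and equals $1$ on $[0,\frac15]$.
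\item $\chi_2\ge0$ vanishes on $[0,2]$ and exceeds $1+\max|\alpha|$ on $[3,\infty)$.
\item $\chi_3\ge0$ is non-zero and supported in $(\frac14,\frac34)$.
\end{itemize}
The vector field is
\begin{align*}
\dot\varrho&=-\beta_1\varrho,\qquad
\dot\xi=\alpha(\xi)+\sum_j\chi_1(\xi-j)\chi_2(|w^j|),\\
\dot Z&=L(\xi)Z+\sum_j\chi_3(\xi-j)\,g^{j+1}\Pi(Z^j),
\end{align*}
cut off near the origin of $\C$. It is equivariant, and linear where $|\xi|<\frac1{10}$ and $|w^0|<2$.

On a trajectory from $\Sigma_0$ the coordinate $w^0$ grows until it pushes $\xi$ past $\frac15$, after which $\xi$ increases towards $1$. The only coordinate that is forced is $a_0$ in $Z^1$, because $Z^0=(w^0,0)$. In particular $w^1=0$, so the trajectory converges to $g\cdot x$. As $H$ is transitive on $\Sigma_0$, E2 holds. The group $K$ contains the change of sign of $a_D$, which acts as $-1$ on $w^1$. This gives E3.

For initial points near $\Sigma_0$ we have $|w^1|<2$ up to time $t_0$, so $\xi(t)$ is independent of $(P,Q)$ and $Z(t_0)$ is affine in $(P,Q)$. If $u=0$ then $\xi(t)$ is also independent of the initial point, and each coordinate of $Z^0(t)$ is its initial value times a fixed positive function. Since each component of $\Pi$ is homogeneous in each coordinate, variation of constants gives (ii). Finally, $P,Q$ enter only through $w'$ in \eqref{eq:Pi}, which vanishes to order $N$ at $z=0$. This gives (iii).
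\end{proof}

\subsection{The map of angles}

Let $\phi_n$ be the argument of $\theta\bar b_0$ in state $n$, taken modulo $\pi$ in $(-\pi/2,\pi/2]$. If the transition map were exactly \eqref{eq:Pi}, the $a_p$ would record the previous exit direction and the $b_p$, $c_p$ the two before that. We would then have $\phi_{n+2}=f(\phi_n,\phi_{n+1})$, where $f=\arg\Phi$. Note that
\[
\tan f(\phi,\psi)=\kappa(\phi,\psi)\tan\phi,\qquad \kappa=\frac PQ\cos^2\phi .
\]
Fix $\phi_*$ with $\max|f|<\phi_*<\pi/2$. The map $F(\phi,\psi)=(\psi,f(\phi,\psi))$ sends the square $[-\phi_*,\phi_*]^2$ into itself, and $\kappa>0$ there. It multiplies $\tan\phi\tan\psi$ by $\kappa$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=\max_\nu\int\log\kappa\,d\nu=\lim_{n\to\infty}\frac1n\max\sum_{j<n}\log\kappa\circ F^j ,
\end{equation}
where $\nu$ ranges over the $F$-invariant probability measures on the square. The equality is a standard fact of ergodic optimization \cite{Jen}. The condition $\Lambda<0$ says that the union of the axes attracts the whole square exponentially; compare the normal Lyapunov exponents of \cite{ABS}. We write $f_0=f(\cdot,0)$.

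\section{Stability of the cycles}\label{sec:stab}

\begin{theorem}\label{thm:crit}
There are $\lambda,\beta$, depending only on $D$, such that the following hold for $v_{P,Q}$.
\begin{itemize}
\item[(i)] If $\Lambda<0$ then $X$ is robustly asymptotically stable. Moreover, for every nearby equivariant vector field there is a non-empty open set of trajectories converging to $X$ for which $T_n/n$ is bounded above and away from zero.
\item[(ii)] $X$ is robustly unstable if either $\kappa(0,\psi)>1$ for all $\psi$, or $f_0$ has a point $\phi^\circ\ne0$ of period $l$ with
\[
|(f_0^l)'(\phi^\circ)|>1\qquad\text{and}\qquad\prod_{j<l}\kappa(0,f_0^j\phi^\circ)>1 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
There are a compact Lie group $G$, a representation $V$, and equivariant vector fields $v_\mu$, $\mu>0$, with a common elementary \RHT, which coincide near the equilibria and have the same linearization along the whole cycle $X$, such that $X$ is robustly asymptotically stable for $\mu<1$ and robustly unstable for $\mu>1$.
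\end{corollary}

\begin{proof}
Take $D=2$, $P=\mu$ and $Q=1$, so that $\kappa=\mu\cos^2\phi$.
\end{proof}

The eigenvalues can be varied freely in both of the resulting open sets of vector fields. So discarding non-generic vector fields cannot restore an eigenvalue criterion.

For the proof of the theorem we first choose $\lambda$ and $\beta$. For $1\le i,j\le N$ put $B_{ji}=1$ if $z_i$ occurs in $z_j'$ in \eqref{eq:Pi}, and $B_{ji}=0$ otherwise. The matrix $B$ is nilpotent. Choose $\lambda\le1/(2N)$ so small that the matrix $(B_{ji}+2\lambda)$ has spectral radius less than $\frac12$. Then choose an integer $n_0\ge9+8/\lambda$, and put
\[
q=\lambda^{-n_0},\qquad\beta=3q+1 .
\]

Below, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $v_{P,Q}$. We fix a small $\eta$, and take any $v$ to which Lemma~\ref{lem:lin} applies with $j=N+2$ and whose eigenvalues obey the bounds of Proposition~\ref{prop:field}(i). The number $\delta$ is small compared with $\eta$, and small enough that the conclusion of that lemma holds for $|z|,|u|\le\delta$. Here $|z|=\max|z_j|$.

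\subsection{Estimates forced by symmetry}

For a state $(\theta,z,u)$ put $m=\prod_{j=1}^N|z_j|$. Call $\theta$ and the $b_p$ the \emph{first family}, and the $a_p$ and $c_p$ the \emph{second family}. Let $\angle(\cdot,\cdot)\in[0,\pi/2]$ be the angle between the lines spanned by two non-zero complex numbers. Let $S_1$ and $S_2$ be the largest angles within the two families. Primes now denote components of the transition map $\Psi$ of $v$, and $\Pi_w$ is the first component of $\Pi$.

\begin{lemma}\label{lem:one}
If $|z|,|u|\le\delta$ then $|w'|\le C(m+|u|)$. If also $m>0$ and $|u|\le\omega m$ with $\omega\le\eta$, then:
\begin{itemize}
\item[(a)] $|a_p'|\asymp|s_p|$ and $\angle(a_p',\theta)\le C(|z|S_1+\omega)$;
\item[(b)] $|b_p'|\asymp|a_p|$ and $\angle(b_p',a_p)\le C(|z|S_2+\omega)$;
\item[(c)] $|c_p'|\asymp|b_p|$ and $\angle(c_p',b_p)\le C(\eta S_1+\omega)$;
\item[(d)] $s_{p+1}'$ is a fixed positive multiple of $\operatorname{Im}(a_p\bar c_p)+|a_pc_p|\,O(\eta S_2+\omega)$;
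\item[(e)] if $|\Pi_w|\asymp m$, then $|w'|\asymp m$ and $\angle(w',\Pi_w)\le C(\eta S_2+\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $u$ by $0$ changes $\Psi$ by $O(|u|)$. The product of any of the $|z_j|$ is at least $m$, so this accounts for the terms in $\omega$. Take $u=0$ and write $\Psi_i=k_i\Pi_i+\Delta_i$, where $k_i$ are the constants of Proposition~\ref{prop:field}(ii) and $\|\Delta_i\|_{C^{N+2}}\le C\eta$.

Write the complex $z_j$ as $\rho_je^{i\psi_j}$ with $\rho_j$ real, and put $\rho_j=z_j$ for the real ones. By \eqref{eq:equiv}, $\Delta_i$ is odd in each $z_j$ ($j\ge1$) that occurs in $\Pi_i$. We can therefore divide $\Pi_i$ and $\Delta_i$ by the product of the corresponding $\rho_j$. The quotients $\tilde\Pi_i$ and $\tilde\Delta_i$ are functions of $(\theta,\rho,\psi)$, and $\|\tilde\Delta_i\|_{C^2}\le C\eta$. This gives all the statements about moduli.

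If $S_1=0$, the state is fixed by the reflection $\sigma$ in the first $O(2)$ whose axis is the common line of the first family. Since $\tau(\sigma)$ acts on $a_p'$ and $c_p'$ as the same reflection, both $\Pi_i$ and $\Delta_i$ lie on that line for these components. Thus $\det(\tilde\Pi_i,\tilde\Delta_i)$ vanishes where $S_1=0$, and so it is $O(\eta S_1)$. This proves (c). If $S_2=0$ the same argument applies to $b_p'$ and $w'$, and it shows that $s_{p+1}'=0$ because $\tau(\sigma)$ now reverses $s_{p+1}$. This proves (d) and (e).

For (a) and (b) it remains to show that the determinant also vanishes at $\rho=0$, since a $C^2$ function vanishing there and where $S_1=0$ (or $S_2=0$) is $O(|z|S_1)$ (or $O(|z|S_2)$). In case (a), $\tilde\Delta_i$ at $\rho=0$ is the value of $\Delta_i$, or of $\partial\Delta_i/\partial s_p$, at $(\theta,0,0)$. It is fixed by the reflection in the line of $\theta$, so it is parallel to $\theta$. In case (b) it is the derivative of $\Delta_i$ with respect to $a_p$ at $(\theta,0,0)$, applied to the direction of $a_p$. This derivative commutes with the second $O(2)$, so it is a real scalar.
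\end{proof}

We write $a_p(n)$, $m_n$, $u_n$ and so on for the quantities belonging to state $n$. The passage past $x$ multiplies each $z_j'$ by $r^{\lambda_j}$ and changes no angles. Hence, for $n\ge1$ and small $r_n$,
\begin{equation}\label{eq:crude}
|z(n)|\le Cr_n^\lambda,\qquad|u_n|\le Cr_n^\beta,\qquad r_{n+1}\le C(m_n+|u_n|)\le r_n^\lambda .
\end{equation}
Put $e_n=\max_p\angle(b_p(n),b_0(n))$ and $\Theta_n=|\phi_n|+e_n$.

\begin{lemma}\label{lem:two}
Suppose states $n$ and $n+1$ have $|z|\le\delta$, $m>0$ and $|u|\le\omega m$, where $\omega\le\eta$. Put $d_n=\eta|\phi_n|+e_n+\omega$. If $r_{n+2}>0$ then
\begin{gather}
e_{n+2}\le C(\delta\Theta_n+\omega),\label{eq:I}\\
|s_{p+1}(n+2)|\asymp r_{n+2}^{\lambda_j}\,|a_p(n+1)\,c_p(n+1)|\;|\sin\phi_n+O(d_n)|,\label{eq:II}
\end{gather}
where $z_j=s_{p+1}$. If $e_n,e_{n+1}\le2\eta$ then
\begin{equation}\label{eq:III}
r_{n+2}\asymp m_{n+1},\qquad\phi_{n+2}=f(\phi_n,\phi_{n+1})+O(d_n).
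\end{equation}
\end{lemma}

\begin{proof}
State $n$ has $S_1\le2\Theta_n$. By (a) and (c),
\begin{equation}\label{eq:second}
\angle(a_p(n+1),\theta_n)\le C(\delta\Theta_n+\omega),\qquad\angle(c_p(n+1),b_0(n))\le Cd_n .
\end{equation}
So state $n+1$ has $S_2\le C(\Theta_n+\omega)$, and in it $a_p\bar c_p$ has argument $\phi_n+O(d_n)$ modulo $\pi$. Now (b) gives $\angle(b_p(n+2),\theta_n)\le C(\delta\Theta_n+\omega)$, hence \eqref{eq:I}, and (d) gives \eqref{eq:II}.

For \eqref{eq:III}, in state $n+1$ we have
\[
\Pi_w=\pm m_{n+1}\,\theta_n\bigl(\mathcal P(e^{i\phi_n},\dots,e^{i\phi_n};\zeta)+O(d_n)\bigr),
\]
where each $\zeta_p=e^{i\phi_{n+1}}+O(\eta)$. The value of $\mathcal P$ here is real when $\phi_n=0$, whatever $\zeta$ is. So it differs from $\Phi(\phi_n,\phi_{n+1})$ by $O(\eta)$ in its real part and by $O(\eta|\phi_n|)$ in its imaginary part. Since $Q>0$ and $\operatorname{Im}\Phi=O(|\phi_n|)$, its modulus is $\asymp1$ and its argument is $f+O(\eta|\phi_n|)$. Apply (e), and recall that $b_0(n+2)$ is within angle $O(d_n)$ of $\theta_n$.
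\end{proof}

\subsection{Regular states}

Call state $n$ \emph{regular} if
\[
m_n>0,\qquad|s_1(n)|\le|\phi_n|\le\phi_*,\qquad e_n\le\eta|\phi_n|,\qquad|u_n|\le m_n^3 .
\]
The map of angles is accurate on regular states, and regularity persists.

\begin{lemma}\label{lem:reg}
Suppose states $0$ and $1$ are regular. As long as $|z|\le\delta$ along the orbit, all states are regular, and
\begin{gather}
\tan\phi_{n+2}=\bigl(\kappa(\phi_n,\phi_{n+1})+O(\eta)\bigr)\tan\phi_n,\label{eq:angle}\\
r_{n+2}\asymp m_{n+1}\le C|\phi_n\phi_{n+1}|,\label{eq:upper}\\
|\log m_n|\le C2^{-n}|\log m_1|+C\bigl(1+\bigl|\log|\phi_n\phi_{n+1}|\bigr|\bigr)\qquad(n\ge1).\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
Suppose states $n$ and $n+1$ are regular. Then $m_n\le|s_1(n)|\le|\phi_n|$, and by (a), $|a_1(n+1)|\le C|s_1(n)|$. Hence $m_{n+1}\le|\phi_n|$, and also $m_{n+1}\le|a_1(n+1)s_1(n+1)|\le C|\phi_n\phi_{n+1}|$. So Lemma~\ref{lem:two} applies with $\omega=\delta|\phi_n|$ and $d_n\le3\eta|\phi_n|$.

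Now \eqref{eq:III} gives \eqref{eq:angle} and \eqref{eq:upper}, together with $|\phi_{n+2}|<\phi_*$ and $|\phi_{n+2}|\asymp|\phi_n|$. By \eqref{eq:I} and \eqref{eq:II}, both $e_{n+2}$ and $|s_1(n+2)|$ are at most $C\delta|\phi_n|<\eta|\phi_{n+2}|$. By Lemma~\ref{lem:one} and \eqref{eq:II},
\begin{equation}\label{eq:amp}
|z_j(n+2)|\asymp m_{n+1}^{\lambda_j}\prod_i|z_i(n+1)|^{B_{ji}}\times
\begin{cases}|\phi_n|&\text{if $z_j$ is real,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Each column of $B$ has sum at most $2$, and $\sum\lambda_j\le1$. Therefore $m_{n+2}\ge C^{-1}m_{n+1}^3|\phi_n|^D\ge C^{-1}r_{n+2}^{D+3}$. Since $\beta>3(D+3)$, \eqref{eq:crude} gives $|u_{n+2}|<m_{n+2}^3$. Thus state $n+2$ is regular.

Finally let $\ell_n$ be the vector with entries $-\log|z_j(n)|$. By \eqref{eq:amp},
\[
\ell_{n+2}=\mathcal M\ell_{n+1}+O\bigl(1+\bigl|\log|\phi_n|\bigr|\bigr),\qquad\mathcal M=(B_{ji}+\lambda_j),
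\]
and $\|\mathcal M^n\|\le C2^{-n}$ by the choice of $\lambda$. Summing, and using $\log|\phi_{n+2}|=\log|\phi_n|+O(1)$, gives \eqref{eq:lower}.
\end{proof}

Pairs of regular states exist arbitrarily near $\Sigma_0$. For $0<|\phi|<\phi_*$ and small $\varepsilon>0$, take as state $0$
\begin{equation}\label{eq:start}
\theta=1,\quad b_p=\varepsilon e^{-i\phi},\quad a_p=s_p=\varepsilon,\quad c_p=\varepsilon e^{-i\varepsilon},\quad u=0 .
\end{equation}
It is regular, with $\phi_0=\phi$. Its second family satisfies \eqref{eq:second} as if it came from a state with $\theta_{-1}=1$, $\phi_{-1}=\varepsilon$ and $e_{-1}=0$, and $m_0\le\varepsilon$. These are the only facts about the earlier state used above to prove regularity of the new one. So state $1$ is regular, with $|\phi_1|\asymp\varepsilon$ and $|\log m_1|\le C|\log\varepsilon|$. The inequalities defining regularity are strict for both states, so they hold for an open set of initial conditions.

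The next lemma deals with the region where the map of angles is inaccurate. It shows that an orbit cannot move away from $X$, or stop approaching it, without becoming regular.

\begin{lemma}\label{lem:enter}
Suppose $n>n_0$, that $\varepsilon=r_n>0$ is sufficiently small, and that $r_i\le2\varepsilon$ for $n-n_0\le i\le n$. Then states $n-4$ and $n-3$ are regular.
\end{lemma}

\begin{proof}
By \eqref{eq:crude}, throughout this range $r_i\ge\varepsilon^q$ and $|u_i|\le C\varepsilon^\beta$. Hence for $i<n$ we have $m_i\ge C^{-1}\varepsilon^q$ and $|u_i|\le m_i^3$. Lemma~\ref{lem:two} applies with $C\varepsilon^\lambda$ in place of $\delta$ and with $\omega=C\varepsilon^{2q+1}$. By \eqref{eq:I}, $e_i\le\eta$ for $i\ge n-n_0+2$. By \eqref{eq:III}, $|\phi_i|\le\phi_*$ for $i\ge n-n_0+4$.

Let $n-n_0+4\le i\le n-3$. By \eqref{eq:II}, $m_{i+2}\le|s_1(i+2)|\le C\varepsilon^\lambda(\Theta_i+\omega)$. This forces $\Theta_i\ge\varepsilon^q$, and so $\omega\le\varepsilon^\lambda\Theta_i$. Therefore
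\begin{equation}\label{eq:drop}
e_{i+2}+|s_1(i+2)|\le C\varepsilon^\lambda\Theta_i .
\end{equation}
If state $i+2$ is not regular, then $|\phi_{i+2}|$ is less than $|s_1(i+2)|$ or $e_{i+2}/\eta$, and \eqref{eq:drop} gives $\Theta_{i+2}\le\varepsilon^{\lambda/2}\Theta_i$. On the other hand, if state $i$ is regular then \eqref{eq:III} gives $\Theta_{i+2}\ge C^{-1}\Theta_i$. So if state $i+2$ is not regular, neither is state $i$.

Suppose that state $i_*$ is not regular, where $i_*=n-4$ or $n-3$. Going backwards in steps of two, we obtain
\[
\Theta_{i_*}\le C\varepsilon^{\lambda(n_0-9)/4}\le C\varepsilon^2 .
\]
But $\varepsilon\le Cm_{n-1}$, and $m_{n-1}$ is at most $|s_1(n-1)|$ and also at most $|a_1(n-1)|\le C|s_1(n-2)|$. By \eqref{eq:drop}, $\varepsilon\le C\Theta_{i_*}$, which is a contradiction.
\end{proof}

\begin{proof}\emph{(of Theorem~\ref{thm:crit})}
(i) By \eqref{eq:Lambda} there is $n_1$ with $\prod_{j<n_1}\kappa\circ F^j\le\frac14$ on the square. If $\eta$ is small, \eqref{eq:angle} shows that along a regular orbit $|\tan\phi_n\tan\phi_{n+1}|$ is at least halved every $n_1$ steps. By \eqref{eq:upper} there is $\vartheta<1$ such that, $j$ steps after two consecutive regular states, $r\le C\vartheta^j$, provided the orbit has stayed in $|z|\le\delta$. Any fixed number of steps is controlled by \eqref{eq:crude}. We conclude the following by induction on $j$.
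\begin{itemize}
\item[($*$)] If two consecutive states are regular and sufficiently near $\Sigma_0$, then all later $r_n$ are as small as we wish, and they tend to $0$ exponentially.
\end{itemize}

Now fix a small $\varepsilon$, and take any orbit starting so near $\Sigma_0$ that $r_i\le\varepsilon$ for $i\le n_0+1$. If some $r_n$ exceeds $\varepsilon$, take the first such $n$. Then $r_n\le\varepsilon^\lambda$, so Lemma~\ref{lem:enter} and ($*$) apply. This proves Lyapunov stability, and also convergence for these orbits. If instead all $r_n\le\varepsilon$ and $\limsup r_n>0$, the lemma applies at a late time when $r_n$ is close to the upper limit, and ($*$) gives a contradiction. Hence $X$ is asymptotically stable.

For the open set of orbits starting near \eqref{eq:start}, ($*$) gives $T_n\ge n/C$ for large $n$. By \eqref{eq:angle}, $\log|\phi_n|=O(n)$ for large $n$, so \eqref{eq:upper} and \eqref{eq:lower} give $T_n\le Cn$.

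(ii) Suppose $X$ is Lyapunov stable for $v$. For small $\varepsilon$ the orbits starting at \eqref{eq:start} then remain regular for ever, and $\sup m_n\to0$ as $\varepsilon\to0$. We claim that one of them has $|\phi_n\phi_{n+1}|\ge C^{-1}$ for some $n$, with $C$ independent of $\varepsilon$. This product starts at $O(\varepsilon)$ and changes by a bounded factor at each step, so necessarily $n\ge|\log\varepsilon|/C$. Then \eqref{eq:lower} bounds $m_n$ away from zero, a contradiction.

If $\kappa(0,\cdot)>1$, then by \eqref{eq:angle} we have $|\phi_{n+2}|\ge(1+C^{-1})|\phi_n|$ whenever $|\phi_n|\le C^{-1}$. Always $|\phi_{n+2}|\asymp|\phi_n|$, so the claim follows.

In the other case choose a small closed interval $I$ around $\phi^\circ$, and then $\psi_*>0$ and $\eta$ small. By \eqref{eq:angle} we may arrange that, whenever $\phi_n\in I$ and $|\phi_{n+1}|\le\psi_*$,
\begin{itemize}
\item $|\phi_{n+1+2l}|\ge(1+C^{-1})|\phi_{n+1}|$;
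\item if $\phi_n$ is an endpoint of $I$ then $\phi_{n+2l}\notin I$, and the two endpoints give values on opposite sides of $I$.
\end{itemize}
Let $\phi$ range over $I$ in \eqref{eq:start}; each $\phi_n$ depends continuously on $\phi$. Suppose that we never have both $\phi_{2lj}\in I$ and $|\phi_{2lj+1}|>\psi_*$. The intermediate value theorem then gives nested closed intervals $I_j$ of values of $\phi$, such that $\phi_{2lj}$ maps $I_j$ onto $I$ and endpoints to endpoints. For $\phi\in\bigcap I_j$ the numbers $|\phi_{2lj+1}|$ grow without bound, which is impossible. This proves the claim.
\end{proof}

\section{Algebraic unsolvability}\label{sec:alg}

In Corollary~\ref{cor:main} stability is decided by a single extra coefficient. We now show that in general no algebraic condition will do. The idea comes from the known complexity of maximizing measures \cite{Bou,Jen}; a related phenomenon for products of matrices is in \cite{Koz}.

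\begin{theorem}\label{thm:alg}
For a suitable $D$ there is a family of the vector fields $v_{P,Q}$, with $(P,Q)$ depending affinely on a parameter in an open semialgebraic subset of $\R^3$, having the following property. No semialgebraic set contains all the parameters for which $X$ is robustly asymptotically stable and none of those for which it is robustly unstable.
\end{theorem}

We take
\[
P(t_1,t_2)=P_1(t_1)P_2(t_2),\qquad Q(t_1,t_2)=1+Mt_1t_2^2,
\]
with $M>0$, $P_1(0)=\frac12$ and $P_2(0)=1$. The map $f_0$ depends only on $P_1$. Choose $P_1$ so that $f_0$ has a horseshoe, as follows. There is an interval $I=[\phi_-,\phi_+]\subset(0,\pi/2)$ with disjoint closed subintervals $I_0\ni\phi_-$ and $I_1\ni\phi_+$ such that:
\begin{itemize}
\item $f_0$ maps $I_0$ increasingly and $I_1$ decreasingly onto $I$, with $|f_0'|>2$ on both;
\item $f_0(\phi)<\phi$ on $(0,\phi_-)$, $f_0>\phi_+$ between $I_0$ and $I_1$, and $f_0<\phi_-$ on $(\phi_+,\pi/2]$.
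\end{itemize}
A smooth positive $P_1$ with these properties clearly exists, and they survive $C^1$ approximation by a polynomial, with slightly moved intervals.

Let $\Omega$ be the set of points whose orbits stay in $I_0\cup I_1$. All other orbits in $[0,\pi/2]$ converge to $0$. Put
\[
U(\psi)=\log\kappa(0,\psi)=\log\tfrac12P_2(\sin^2\psi),
\]
and let $\Lambda_0$ be the maximum of $\int U\,d\nu$ over the $f_0$-invariant probability measures on $\Omega$.

\begin{lemma}\label{lem:M}
If $\Lambda_0<0$ then $\Lambda<0$ for all large $M$.
\end{lemma}

\begin{proof}
As $Q\ge1$, we can choose $\phi_*$ independently of $M$, and also $\psi_*>0$ such that $\kappa\le\frac34$ on $[-\psi_*,\psi_*]^2$. An orbit of $F$ that enters this small square stays there, and has negative average of $\log\kappa$.

Consider an orbit $(\phi_n,\phi_{n+1})$ that never enters it. With constants independent of $M$, we have $|\tan f(\phi,\psi)|\le CM^{-1/2}/\sin^2\psi$. So for large $M$, an angle with $|\phi_n|>\psi_*$ is followed by $\phi_{n+1}=O(M^{-1/2})$, and large and small angles alternate. For a large $\phi_n$ we then have
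\[
\phi_{n+2}=f_0(\phi_n)+O(1/M),\qquad\log\kappa(\phi_{n+1},\phi_{n+2})\le U(\phi_{n+2})+O(1/M).
\]
The remaining terms $\log\kappa(\phi_n,\phi_{n+1})=\log(\tan\phi_{n+2}/\tan\phi_n)$ telescope and have bounded sums.

Suppose $\Lambda\ge0$ for a sequence $M\to\infty$, and take typical orbits of maximizing ergodic measures. The distributions of the large $|\phi_n|$ along these orbits accumulate on an $f_0$-invariant measure $\nu$ on $[\psi_*,\phi_*]$ with $\int U\,d\nu\ge0$. This measure is carried by $\Omega$, contradicting $\Lambda_0<0$.
\end{proof}

\begin{lemma}\label{lem:log}
There is an affine family of polynomials $P_2$, positive on $[0,1]$ and with $P_2(0)=1$, indexed by $\mu$ near $0\in\R^2$, and there are $C^1$ coordinates $(\epsilon,\zeta)$ centred at $\mu=0$, with $e^{-\epsilon}$ affine in $\mu$, such that for small $\epsilon,\zeta>0$:
\begin{itemize}
\item[(i)] if $\epsilon>C\zeta/|\log\zeta|$ then $\Lambda_0<0$;
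\item[(ii)] if $\epsilon<C^{-1}\zeta/|\log\zeta|$ then $U$ has positive average on a periodic orbit in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\iota:I\to I_0$ be the inverse branch of $f_0$, which fixes $\phi_-$. Define
\[
\epsilon=-U(\phi_-),\qquad Y=\sum_{j\ge1}(U\circ\iota^j+\epsilon),\qquad\hat U=U+\epsilon+Y-Y\circ f_0,\qquad\zeta=\hat U(\phi_+).
\]
The series converges in $C^1(I)$. We have $\hat U=0$ on $I_0$, and $\int U\,d\nu=\int\hat U\,d\nu-\epsilon$ for every invariant $\nu$ on $\Omega$.

Start with an affine family of smooth functions $P_2$ for which $e^U=1+\mu_1$ on $I_0$ and $e^{U(\psi)}=(1+\mu_2)e^{\psi-\phi_+}$ on $I_1$. Then $Y=0$, $\hat U'=1$ on $I_1$, and $(\epsilon,\zeta)$ has a non-degenerate zero at $\mu=0$. Approximate this family in $C^1$ by an affine family of polynomials. The non-degenerate zero persists, and we move it to the origin. Near it, $\frac12\le\hat U'\le2$ on $I_1$.

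Let $\psi\in\Omega\cap I_1$ first return to $I_1$ at time $n$. Then $f_0(\psi)\in\iota^{n-1}(I_1)$, and $\phi_+-\psi\asymp f_0(\psi)-\phi_-$. With $L=\max|f_0'|$ it follows that
\[
\zeta-C2^{-n}\le\hat U(\psi)\le\zeta-C^{-1}L^{-n}.
\]
The upper bound is positive only if $n\ge|\log\zeta|/C$. So every ergodic average of $\hat U$ is at most $C\zeta/|\log\zeta|$, which gives (i). For (ii), take the least $n$ with $C2^{-n}\le\zeta/2$, and the orbit of period $n$ that visits $I_1$ once. Its average of $\hat U$ is at least $\zeta/(2n)$.
\end{proof}

\begin{proof}\emph{(of Theorem~\ref{thm:alg})}
Take the parameters $(\mu,M)$ above, with $\mu$ in a small disc, and let $D/2$ exceed all the degrees. Suppose a semialgebraic set separates the parameters as stated, and let $S$ be its projection to the $\mu$-plane. By the Tarski--Seidenberg theorem $S$ is semialgebraic.

By Lemma~\ref{lem:M} and Theorem~\ref{thm:crit}(i), $S$ contains the region (i) of Lemma~\ref{lem:log}. By Theorem~\ref{thm:crit}(ii), it misses the region (ii). So for each small $\zeta>0$ the boundary of $S$ has a point with $\epsilon\asymp\zeta/|\log\zeta|$. At such points $\zeta\asymp|\mu|$, and hence
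\[
1-e^{-\epsilon}\asymp|\mu|\big/\bigl|\log|\mu|\bigr| .
\]
Near $0$ the boundary of a planar semialgebraic set is a finite union of arcs with Puiseux expansions \cite{BCR}. One of these arcs contains a sequence of our points tending to $0$. Along it the affine function $1-e^{-\epsilon}$ is either zero or comparable to a rational power of $|\mu|$. This is a contradiction.
\end{proof}

The eigenvalues and the $j$-jet of $\Psi$ along $\Sigma_0$ form a point of a finite-dimensional space $\mathcal J_j$, since by \eqref{eq:equiv} the jet is determined by its value at one point. We call this point the \emph{data} of the vector field.

\begin{corollary}\label{cor:alg}
For the representation in Theorem~\ref{thm:alg} there are no $j$ and semialgebraic $S\subset\mathcal J_j$ such that, for all vector fields with an elementary \RHT\ of this type and with data in some residual set, $X$ is asymptotically stable if and only if the data lie in $S$.
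\end{corollary}

\begin{proof}
Suppose there are. All data near those of $v_{P,Q}$ are realized by vector fields near $v_{P,Q}$: perturb the eigenvalues, and then perturb equivariantly in a flow box along the connections. So if $X$ is robustly asymptotically stable for $v_{P,Q}$, then $S$ is dense near its data. If it is robustly unstable, the complement of $S$ is dense there, and so the semialgebraic set $S$ is nowhere dense there. The data are affine in the parameters. Hence the preimage of the interior of $\overline S$ is a semialgebraic set of the kind excluded by Theorem~\ref{thm:alg}.
\end{proof}

\section{Stability for finite groups}\label{sec:finite}

Now let $G$ be any finite group and $\gamma$ an elementary \RHT; we no longer assume that $H$ is normal. By E2, $\dim E^u=1$ and $K$ has index $2$ in $H$. Write $E^s=\bigoplus E_i$ as a sum of irreducible representations of $H$. We make the generic assumptions that $A$ is a scalar $-\lambda_i$ on each $E_i$ and that the eigenvalues are non-resonant. Sternberg's theorem \cite{Ste} and averaging then give smooth equivariant linearizing coordinates.

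The formula $\tau(h)=g^{-1}hg$ defines an injective homomorphism $K\to H$. The transition map $\Psi=(\Psi_w,\Psi_y)$, defined for small $y$ on the section $w=1$, satisfies \eqref{eq:equiv} for $h\in K$. Fix $a\in H\setminus K$. The return map is
\[
y\mapsto a^\sigma e^{TA}\Psi_y(y),\qquad T=-\log|\Psi_w(y)|,
\]
where $\sigma=0$ if $\Psi_w(y)>0$ and $\sigma=1$ otherwise.

The signs $\sigma$ are a discrete counterpart of the angles $\phi_n$, and when $H$ is non-abelian they might similarly affect which terms dominate. The next lemma will show that they do not. The chain of subgroups in its proof is familiar from the theory of arc-transitive graphs \cite{Sims,Gla,MN}.

\begin{lemma}\label{lem:group}
There is a normal subgroup $H_\infty$ of $H$ with $H_\infty<K$ and $\tau(H_\infty)=H_\infty$, and there are $c\in H$ and $d\ge0$, with the following properties. Modulo $H_\infty$, the element $c$ is a central involution of $H$. The elements $\tau^ic$ lie in $K$ for $i<d$, while $a=\tau^dc\notin K$. Modulo $H_\infty$, the element $a$ commutes with $\tau^ic$ for $0\le i\le d$.
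\end{lemma}

\begin{proof}
Let $H_j$ be the domain of $\tau^j$, so that $H_0=H$, $H_1=K$ and $H_{j+1}=\tau^{-1}(H_j)$. Each has index at most $2$ in the previous one. Let $n$ be least with $H_n=H_{n+1}$, and put $H_\infty=H_n$; then $\tau(H_\infty)=H_\infty$.

An element $h\in H_{n-1}\setminus H_n$ normalizes $H_\infty$, and therefore so do $\tau h,\dots,\tau^{n-1}h$. Since $\tau^jh\in H_{n-1-j}\setminus H_{n-j}$, these $n$ elements generate $H$ together with $H_\infty$. So $H_\infty$ is normal and $H/H_\infty$ has order $2^n$.

Let $c$ represent a central involution of this 2-group, and let $d$ be largest with $c\in H_d$. Then $\tau^dc\notin K$, and $[\tau^ic,\tau^dc]=\tau^i[c,\tau^{d-i}c]\in H_\infty$.
\end{proof}

Use this element $a$ in the return map. For $t_l=(t_{l,i})_i$ let $M(t_l)$ act on $E_i$ as the scalar $t_{l,i}$, and define for small $t$
\[
W^\sigma_L(t)=\Psi_w\circ a^{\sigma_1}M(t_1)\Psi_y\circ\dots\circ a^{\sigma_L}M(t_L)\Psi_y(0).
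\]
Setting $t_l=0$ removes the dependence on $t_{l+1},\dots,t_L$. So a monomial $t^\nu$ in the Taylor series that involves $t_l$ also involves $t_1,\dots,t_{l-1}$, and its coefficient does not depend on $L$ once $L$ is large enough.

Up to sign the coefficient does not depend on $\sigma$ either. Indeed, the whole composition takes place in $\Fix(H_\infty)$. A factor $a$ at position $l$ can be moved to the right using $\tau(h)\Psi_y=\Psi_yh$ and the commutation relations of Lemma~\ref{lem:group}. Either it reaches the argument $0$ and disappears, or it arrives at position $l+d$ as $c$. There it acts as $\pm1$ on each relevant $E_i$, and so only changes the signs of some $t_{l+d,i}$.

The coefficient of $t^\nu$ is a polynomial in the Taylor coefficients of $\Psi$. Let $\mathcal N$ be the set of $\nu$ for which this polynomial is not identically zero on maps satisfying \eqref{eq:equiv}. This set depends only on the triple $(K,g,H)$ and on the representations $E^u$ and $E_i$. Put
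\[
\rho=\min_{\nu\in\mathcal N}\sum_{l,i}\nu_{l,i}\lambda_i .
\]
Only finitely many $\nu$ give a sum below any given bound, so deciding whether $\rho>1$ is a finite computation. (If $\mathcal N$ is empty, $\rho=\infty$.)

\begin{theorem}\label{thm:finite}
If $\rho>1$ then $X$ is asymptotically stable. If $\rho<1$ then $X$ is unstable, provided that the eigenvalues avoid a locally finite union of proper analytic subsets, and that the Taylor coefficients of $\Psi$ avoid the zero set of one non-zero polynomial.
\end{theorem}

\begin{proof}
Let $\lambda=\min\lambda_i$ and choose $L$ with $L\lambda>2$. Along an orbit put $t_{l,i}=r_{n+1-l}^{\lambda_i}$. Replacing state $n-L$ by $0$ gives
\begin{equation}\label{eq:delay}
r_{n+1}=|W_L^\sigma(t)|+O\bigl((r_nr_{n-1}\cdots r_{n+1-L})^\lambda\bigr).
\end{equation}
By Taylor's theorem, $r_{n+1}\le C(\max_{l\le L}r_{n+1-l})^{\min(\rho,2)}$. This proves asymptotic stability if $\rho>1$.

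Let $\rho<1$, and put $\rho_\nu(s)=\sum\nu_{l,i}\lambda_is^l$. There is a unique $s>1$ with $\min_{\mathcal N}\rho_\nu(s)=1$. The solution $s_\nu$ of $\rho_\nu(s_\nu)=1$ is an analytic function of $(\lambda_i)$. If $s_\nu\equiv s_{\nu'}$, then rescaling $(\lambda_i)$ shows that $\rho_\nu\equiv\rho_{\nu'}$, so $\nu=\nu'$. Hence, outside a locally finite union of proper analytic subsets, the minimum at $s$ is attained by exactly one $\nu$. Assume that the coefficient of this $t^\nu$ is non-zero, and put $\alpha_l=\sum_i\nu_{l,i}\lambda_i$. Then $\sum\alpha_ls^l=1$ and $\sum\alpha_l<1$.

Suppose that $|T_{n+1-l}-s^lT|\le C_1$ for $1\le l\le L$, where $T$ exceeds a constant depending on $C_1$. Then $t^\nu$ dominates all other terms of \eqref{eq:delay}, whatever the signs $\sigma$. So
\[
\Bigl|T_{n+1}-\sum_l\alpha_lT_{n+1-l}\Bigr|\le C_0,
\]
with $C_0$ independent of $C_1$. Taking $C_1=C_0/(1-\sum\alpha_l)$ we obtain $|T_{n+1}-T|\le C_1$, and the estimate propagates.

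To start it, let $T_0$ be arbitrarily large, put $T_{-l}=s^lT_0$, and take as state $0$
\[
e^{T_0A}\Psi_y\circ e^{T_{-1}A}\Psi_y\circ\dots\circ e^{T_{1-L}A}\Psi_y(0).
\]
Formula \eqref{eq:delay} holds with these values standing in for the earlier passage times. Thus $T_n=s^{-n}T_0+O(1)$ until $T_n$ falls below a constant independent of $T_0$. So $X$ is unstable.
\end{proof}

\section{Discussion}\label{sec:disc}

For elementary \RHT s, the programme of finding generic stability criteria in terms of eigenvalues can be completed for all finite groups and cannot be completed for compact Lie groups. The difference lies in the memory of past exits. For a finite group this memory affects only the signs of the leading terms. For a continuous group it is a dynamical system in its own right, and symmetry can force the leading term to vanish on one of its attractors. The linear growth of passage times in Theorem~\ref{thm:crit}(i) is a visible sign of this mechanism.

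Our representations are large and the eigenvalue ratios are extreme, because we chose them to make the estimates simple. We do not know the smallest example, nor whether the mechanism occurs in the $O(2)$ or $O(3)$ mode interactions that arise in fluid dynamics.

Two gaps remain in the results. Theorem~\ref{thm:crit} proves instability only under conditions on the axes, and one would expect it to hold generically whenever $\Lambda>0$. Theorem~\ref{thm:finite} uses real eigenvalues; with complex ones the leading coefficient oscillates with the passage times and may vanish. It would also be useful to have a condition on the homoclinic triple $(K,g,H)$ of \cite{AM}, and on the representation, that says exactly when eigenvalues suffice.

\end{document}
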